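\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\water}{H$_2$O}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inte}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{A surface of section made of simple brake orbits,\\
with an application to the \water\ molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Efstathiou and Contopoulos studied the symmetric \water\ molecule
numerically on a curved surface of section. Orbits can be tangent to that
surface, and it was not proved to meet all periodic orbits. We prove that
a section free of both defects exists for every analytic potential in the
plane, in every bounded regular well other than an annulus. It lies over
finitely many brake orbits without self-intersections, whose actions obey
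an explicit and sharp bound. Every other periodic orbit crosses it
transversally. Every other bounded orbit crosses it infinitely often or
converges to one of these brake orbits. No convexity or genericity is
assumed, and the result extends to the unbounded wells of the \water\
model above the escape energy. We also prove that every smooth regular
well shaped like a disc contains at least two brake orbits without
self-intersections.
\end{abstract}

{\bf A surface of section is usually specified by drawing a curve in
configuration space. A poorly chosen curve misses some orbits and is
grazed by others. Grazing is impossible when the curve is itself an orbit
joining two points of the zero-velocity curve. We show that there are
enough such orbits to catch every periodic motion, and that they can be
chosen short and without loops. They are obtained by shortening straight
lines drawn across the well.}

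\section{Introduction}

A Poincar\'e surface of section (PSS) should meet all the orbits of
interest, and it should meet them transversally. For the symmetric
\water\ molecule, Efstathiou and Contopoulos \cite{EC} placed a PSS over
a curve fitted to the valley of the potential, and used it to compute the
main periodic families. Their evidence for its completeness is numerical.
They also found \emph{transitions}: a family becomes tangent to the PSS
and changes its apparent period without bifurcating. Dullin and Wittek
\cite{DW} construct provably complete sections, but these too have
tangencies. A closed transverse section is in most cases excluded by
topology \cite{BDW}.

The classical remedy is a section bounded by periodic orbits
\cite{Birkhoff}. In molecular dynamics it appears as the dividing surface
over a \emph{brake orbit}, an orbit oscillating between two points of
rest \cite{PP}. Global sections and related structures were obtained for
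convex energy levels \cite{HWZ}, for suitable energies just above a saddle
\cite{PKSS}, and for nondegenerate Reeb flows \cite{CDR}. Very recently
Cristofaro-Gardiner and Edtmair \cite{CE} proved that every Reeb flow on a
closed three-manifold has a Birkhoff section. This covers all compact
regular levels of our systems. Their theorem does not say what the
boundary orbits look like in configuration space, states no bound on their
actions, and does not apply above the escape energy.

Here we obtain a section over finitely many \emph{simple} brake orbits,
that is, brake orbits tracing embedded arcs. Their actions are at most the
explicit number $W$ in \eqref{eq:W}, and the well may be unbounded
(Theorem~\ref{thm:section}). Unlike a Birkhoff section, ours may be
avoided by orbits that converge to its boundary. An example shows that
this cannot be prevented under the action bound.

To our knowledge, even the existence of one simple brake orbit in a
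general disc-shaped well is new. Seifert \cite{Seifert} found a brake
orbit in such a well, and Giamb\`o, Giannoni and Piccione \cite{GGP} give
two, but these orbits may cross themselves. Simple brake orbits are known
to exist when the boundary of the well is disconnected \cite{BK}.
Rademacher \cite{Rad} removes self-intersections by perturbing the
potential in three or more dimensions; in the plane, crossings survive
perturbation. Ko \cite{Ko} finds two embedded orthogonal geodesics in a
Riemannian disc with strictly convex boundary, whereas the Jacobi metric
degenerates at the boundary of a well. We prove that there are always two
simple brake orbits (Theorem~\ref{thm:two}).

Our main tool is Grayson's theorem on curve shortening \cite{Grayson}.
Curve shortening was used to build sections for geodesic flows on closed
surfaces in \cite{CKMS,AM}, which are closest to this paper in method. The
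idea of following only those curves of a sweepout that meet a given
obstacle comes from Bangert \cite{Bangert} and Montezuma \cite{Mont}. The
additional work here concerns the zero-velocity curve.

Section 2 fixes the model and section 3 describes the wells and the motion
near their boundary. In section 4 we state the main theorem and construct
the brake orbits. Section 5 treats the orbits that avoid them and
completes the proof. Section 6 gives the second simple brake orbit, and
section 7 is a summary.

\section{The model}

We consider $\ddot q=-\nabla V(q)$, $q=(q_1,q_2)\in\R^2$, at a fixed
energy $E$, and put $U=2(E-V)=|\dot q|^2$. The \emph{action} of an orbit
arc is $\int|\dot q|^2dt$. In the region $U>0$ the orbits are the
reparametrized geodesics of the Jacobi metric $g=U|dq|^2$, and action
equals length.

The symmetric molecule of \cite{EC} has this form after a rescaling of
time. The coordinates $q_1$ and $q_2>0$ are the scaled Jacobi coordinates
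called $S\!R$ and $Sr$ there. The O--H and H--H distances are
\[
R=\sqrt{(\lambda q_1)^2+(q_2/2\lambda)^2},\qquad r=q_2/\lambda ,
\]
where $\lambda>0$ depends on the masses. The Murrell--Carter potential
\cite{MC} becomes
\begin{equation}\label{eq:water}
V=\frac{1.958}{1+e^{1.9018\,[3(r-1.5139)-2(R-0.9572)]}}
  +2V_{OH}(R)+V_{HH}(r)+V_3(R,r),
\end{equation}
where, with $u=r-0.7414$,
\[
V_{HH}=-4.7472\,(1+3.961u+4.064u^2+3.574u^3)\,e^{-3.961u}.
\]
All terms are analytic. As $R\to\infty$, the terms $V_{OH}$ and $V_3$ and
their derivatives are $O(R^3e^{-4.507R})$ and $O(R^4e^{-5.2R})$
respectively, uniformly in $0\le r\le2R$. We need nothing more about
them.

\section{Equipotential curves and wells}

A \emph{well} is a connected component $D$ of $\{V\le E\}$ that is closed
in $\R^2$, with $V$ smooth near $D$, and that satisfies two conditions.
\begin{enumerate}
\item[(A)] $V$ and its first two derivatives are bounded on $D$, and
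$U+|\nabla V|^2\ge c>0$ on $D$.
\item[(B)] The \emph{width} of $D$ is finite:
\begin{equation}\label{eq:W}
W=\sup_{q_1}\int_{\{q_2:\,(q_1,q_2)\in D\}}\sqrt{2(E-V)}\;dq_2<\infty .
\end{equation}
\end{enumerate}
For compact $D$ these conditions say only that $\nabla V\neq0$ on
$\partial D$.

For $a\in\partial D$ let $\rho_a$ be the \emph{ray} released from rest at
$a$ at time $0$. It is even in $t$, hence smooth in $t^2$, and
$\rho_a(t)=a-\frac12t^2\nabla V(a)+O(t^4)$. So $(a,t^2)$ are local
coordinates on $D$ near $\partial D$, which we call \emph{collar
coordinates}. If the ray next comes to rest at a time $\tau>0$, it is a
brake orbit, of period $2\tau$. Its action will mean the action on
$[0,\tau]$. We denote by $\B$ the set of simple brake orbits of action at
most $W$.

Orbits are said to \emph{meet} if their traces in $D$ do. Uniqueness of
solutions and time reversal give the following facts. Two orbits that meet
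either cross transversally at an interior point, or coincide up to a shift
and reversal of time. An orbit that returns to a point with the opposite
velocity is at rest halfway. Consequently a brake orbit without
transversal self-crossings is simple.

\begin{lemma}\label{lem:action}
There is $c_1>0$ such that every orbit has action at least $c_1$ on every
time interval of length $1$.
\end{lemma}

\begin{proof}
By (A), the velocity $w=\dot q$ is bounded together with $\dot w$ and
$\ddot w$, and $|w|^2+|\dot w|^2\ge c$. If the actions on a sequence of
unit intervals tended to $0$, the Arzel\`a--Ascoli theorem would give a
subsequence with $w\to0$ in $C^1$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $V_n\to V$ in $C^1$, with $V_n=V$ outside a fixed compact subset of
$\inte D$. Let $\beta_n$ be simple brake orbits of $V_n$, of action at
most $W$, that meet a fixed compact set. Then a subsequence converges to
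some $\beta\in\B$, and so do the traces. The half-periods converge to
$k\tau$, where $\tau$ is the half-period of $\beta$ and $k\ge1$ is an
integer.
\end{lemma}

\begin{proof}
Let $\beta_n(0)$ lie in the compact set, and let $s_n\le0\le t_n$ be
consecutive rest times. A subsequence converges in $C^1$ on bounded time
intervals to an orbit $\beta$ of $V$. The times $s_n,t_n$ are bounded,
since otherwise $\beta$ would have action at most $W$ on a half-line,
contrary to Lemma~\ref{lem:action}. Their limits along a subsequence are
rest times of $\beta$. They are distinct, because the acceleration is
nearly constant and nonzero near a point of rest. Thus $\beta$ is a brake
orbit of action at most $W$. A transversal self-crossing of $\beta$ would
persist in $\beta_n$, so $\beta$ is simple.
\end{proof}

We now check the hypotheses for the molecule. Its escape energy is
$E_2=1.958-4.7472=-2.7892$.

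\begin{proposition}\label{prop:water}
Let $V$ be given by \eqref{eq:water}, and let $E<0$ be different from
$E_2$ and from the critical values of $V$. Let $D$ be a component of
$\{V\le E\}$ whose closure avoids the collision line $q_2=0$. Then $D$ is
a well, and the members of $\B$ lie in a bounded set.
\end{proposition}

\begin{proof}
As $r\to\infty$ the first term of \eqref{eq:water} stays positive and the
others tend to $0$. Hence $r$ is bounded on $D$. As $|q_1|\to\infty$ with
$r$ bounded, $V$ converges with two derivatives to $1.958+V_{HH}(r)$. Now
\[
V_{HH}'=4.7472\,u\,e^{-3.961u}\,(7.561521+5.375504\,u+14.156614\,u^2),
\]
and the quadratic factor has no real zero. So the only critical value of
the limit is $E_2$. This gives (A) and (B).

For bounded $r$ and large $R$, the $R$-derivative of the first term of
\eqref{eq:water} exceeds a positive multiple of $e^{-3.8036R}$, and it
dominates the other terms. Thus $q_1\,\partial V/\partial q_1>0$ on $D$
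outside some strip $|q_1|\le L$. The mean force along a periodic orbit is
zero, so every periodic orbit enters this strip. Members of $\B$ have
bounded speed, and bounded period by Lemma~\ref{lem:action}.
\end{proof}

\subsection*{Nearby orbits}

Along an orbit write $\dot q=vT$ and $\dot T=\omega N$, where $T,N$ are
the unit tangent and normal. For a variation $fT+\xi N$ at fixed energy,
conservation of energy gives $v\dot f-\dot vf=2v\omega\xi$. The normal
part of the variational equation is
\[
\ddot\xi-\omega^2\xi+2\omega\dot f+\dot\omega f=-V_{TN}f-V_{NN}\xi .
\]
Subtracting $f/v$ times the same equation for the solution
$(f,\xi)=(v,0)$ gives the classical equation
\begin{equation}\label{eq:hill}
\ddot\xi+Q(t)\,\xi=0,\qquad Q=V_{NN}+3\omega^2 .
\end{equation}
If $\xi\equiv0$, then $f$ is a multiple of $v$ and the variation is a time
shift. A \emph{conjugate pair} consists of two zeros of a nontrivial
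solution of \eqref{eq:hill}.

Let $\beta$ be a simple brake orbit from $a=\beta(0)$ to $b=\beta(\tau)$.
Its trace extends smoothly beyond both ends. We use the arclength $s$
along it, increasing from $a$ to $b$, and the signed distance $x$ from it,
with $(s,x)$ positively oriented. We take $T,N$ to depend only on
position, so that $v$ changes sign at the rest times. Then
\eqref{eq:hill} holds for all $t$, and $Q$ is smooth, even and
$2\tau$-periodic.

Near the two states of rest, the equation $\dot s=0$ defines local
sections $S_a$ and $S_b$ of the energy level. They have coordinates
$(x,p)$ with $p=\dot x$, and time reversal acts by $p\mapsto-p$. The maps
between them are linearized by \eqref{eq:hill}. Let $F$ be the return map
of $S_a$. As in \cite{EC}, $\alpha=\frac12\operatorname{Trace}DF(0)$ is
H\'enon's stability parameter.

We call $\beta$ \emph{focusing} if it has a conjugate pair, and a
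\emph{bottleneck} otherwise. Let $\xi_0$ be the even solution with
$\xi_0(0)=1$. By Sturm's separation theorem, $\beta$ is a bottleneck
exactly when $\xi_0>0$ on $\R$. Negative or nonreal multipliers force
solutions to oscillate, so a bottleneck has positive multipliers and
$\alpha\ge1$.

\begin{lemma}\label{lem:cross}
Let $I$ be a compact time interval. Let $\rho$ be a simple brake orbit, or
an orbit with no rest time in $I$. If the interior of $I$ contains a
conjugate pair, then every orbit with initial data close enough to those
of $\rho$ meets $\rho(I)$ at some time in $I$.
\end{lemma}

\begin{proof}
Suppose that $\gamma_n\to\rho$ are counterexamples. After small time
shifts their initial data lie on a fixed local section, at distance
$\delta_n>0$ from those of $\rho$. Their signed distances from $\rho$,
divided by $\delta_n$, have a subsequence converging to a nontrivial
solution of \eqref{eq:hill}. This solution does not change sign inside
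$I$, which contradicts Sturm's theorem.
\end{proof}

\begin{lemma}\label{lem:slow}
For each $h>0$ there is $\delta>0$ such that an orbit with no rest time
and no conjugate pair in $(-h,h)$ has $|\dot q(0)|\ge\delta$.
\end{lemma}

\begin{proof}
The absence of conjugate pairs gives $\int(\dot\eta^2-Q\eta^2)\,dt\ge0$
for all $\eta$ with compact support in $(-h,h)$. Take $\eta=1$ on
$[-h/2,h/2]$. Since $V_{NN}$ is bounded, $\int_{-h/2}^{h/2}\omega^2dt\le
C$, where $C$ does not depend on the orbit. So the velocity turns by at
most $\sqrt{2\epsilon C}$ during $[-\epsilon,\epsilon]$. If
$|\dot q(0)|\le\epsilon^2$, then
$\dot q(\pm\epsilon)=\mp\epsilon\nabla V(q(0))+O(\epsilon^2)$, and
$|\nabla V(q(0))|^2\ge c/2$ by (A). The velocity then turns by almost
$\pi$, which is impossible for small $\epsilon$.
\end{proof}

\section{A surface of section}

The states lying over a simple brake orbit $\beta$, other than those of
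$\beta$ itself, form two open discs, one for each direction of crossing.
Each disc is described by $P_t^2<U(s)$, where $P_t$ is the tangential
momentum. The coordinates $(s,P_t)$ are canonical, the area of the disc is
twice the action of $\beta$, and the flow is everywhere transverse to it.

\begin{theorem}\label{thm:section}
Let $D$ be a well in which the members of $\B$ lie in a bounded set, as is
automatic for compact $D$. Assume either that $V$ is analytic and $D$ is
not a compact annulus, or that no member of $\B$ has $\alpha=1$. Then
there are finitely many simple brake orbits $\beta_1,\dots,\beta_m$, each
of action at most $W$, with the following properties.
\begin{enumerate}
\item[(i)] Every other periodic orbit in $D$ crosses at least one
$\beta_i$.
\item[(ii)] Every other orbit that is bounded for $t\ge0$ either crosses
$\bigcup\beta_i$ at arbitrarily large times, or converges as
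$t\to+\infty$ to a bottleneck $\beta_i$. The same holds in negative time.
\item[(iii)] All these crossings are transversal and occur away from the
endpoints of the $\beta_i$.
\end{enumerate}
\end{theorem}

Property (iii) is automatic, and it excludes transitions. Indeed, suppose
that a periodic orbit and the $\beta_i$ vary continuously with $E$, the
periods included. Then the number of crossings per period is constant for
as long as the orbit differs from the $\beta_i$.

The brake orbits come from the following notion. A \emph{barrier} is a
nonempty compact set $K\subset D$ such that
\begin{itemize}
\item every point of $K\cap\inte D$ lies on an open orbit arc contained in
$K$;
\item near each point $a\in K\cap\partial D$, the set $K$ coincides with
an initial arc of $\rho_a$.
\end{itemize}
The finitely many points of $K\cap\partial D$ are the \emph{feet} of $K$.
The trace of any periodic orbit is a barrier. So is an initial arc of a
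ray that ends where the ray crosses its earlier path.

\begin{proposition}\label{prop:barrier}
In any well, every barrier meets a member of $\B$.
\end{proposition}

We use Grayson's theorem \cite{Grayson} in this form. On a closed
Riemannian surface, an embedded closed curve moving by its geodesic
curvature $\kappa$ remains embedded, and it either shrinks to a point or
exists for all time. The flow depends continuously on the initial curve,
and the length satisfies $dL/dt=-\int\kappa^2$ (see also
\cite[\S2.1]{AM}).

\begin{proof}
\emph{Step 1: barriers without feet.}
Choose smooth functions $0\le\chi_n\le1$ with compact support in
$\inte D$. We require $\chi_n=1$ near $K$, and $\chi_n=1$ on any given
compact subset of $\inte D$ for large $n$. Choose $\ell_n\ge n$ so that
the support lies in $(-\ell_n/2,\ell_n/2)^2$. The metric
\[
g_n=\bigl(\chi_nU+(1-\chi_n)(n\ell_n)^{-2}\bigr)\,|dq|^2
\]
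on this square defines a smooth metric on the torus
$\R^2/\ell_n\mathbb Z^2$. The circles $q_1=\theta$, for
$|\theta|\le\ell_n/2$, have length at most $W+1/n$. They are not
contractible, so their evolutions $c_\theta(t)$ exist for all $t\ge0$. We
lift them to the cylinder $\R\times(\R/\ell_n\mathbb Z)$, which each of
them divides into a left and a right part.

Once $c_\theta(t)$ is disjoint from $K$, it remains so. Otherwise there is
a first later contact, at a point of an open geodesic arc contained in
$K$. The contact is not transversal, or it would have occurred earlier.
Near that point the moving curve is therefore a graph over the arc, and it
lies strictly on one side at earlier times. The arc is a stationary
solution of the same parabolic equation, so the contact contradicts the
strong maximum principle.

Fix $z\in K$. Let $I_-$, respectively $I_+$, be the set of $\theta$ for
which some $c_\theta(t)$ misses $K$ and has $z$ on its left, respectively
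right. These sets are open, they are disjoint by the last paragraph, and
each contains one end of the parameter interval. Some $\theta$ therefore
belongs to neither, and for this value $c_\theta(t)$ meets $K$ at all
times. Since $\int_0^\infty\!\int\kappa^2$ is finite, we can select from
its evolution an embedded curve that meets $K$, has length $L_n\le W+1/n$,
and satisfies $\int\kappa^2\le1/n$.

Lift this curve to an injective unit-speed curve $c_n:\R\to\R^2$ with
$c_n(0)\in K$. Over each period $L_n$ it advances by $(0,\pm\ell_n)$. A
subsequence of the initial vectors converges. Let $\gamma$ be the maximal
geodesic of $g$ in $\inte D$ with the limiting initial vector, and let
$J\ni0$ be a compact interval in its domain. Fix a compact neighbourhood
of $\gamma(J)$ in $\inte D$. For large $n$ we have $g_n=g$ there, and
$c_n$ cannot complete a period while it stays there. Until it leaves, its
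total absolute curvature is thus at most $\sqrt{L_n/n}\to0$. Gronwall's
inequality now shows that $c_n\to\gamma$ in $C^1(J)$ and that $|J|<L_n$
for large $n$.

Hence $\gamma$ has length at most $W$. By Lemma~\ref{lem:action} the
corresponding orbit reaches $\partial D$ in both directions, so it is a
brake orbit. It has no transversal self-crossing, because the $c_n$ are
injective. It therefore belongs to $\B$, and $\gamma(0)\in K$.

\emph{Step 2: removing the feet.}
Let $a$ be a foot. Choose $0<t_1<t_2$ so small that $K$ coincides with the
ray near $\rho_a[0,2t_2]$ and this arc is embedded. In tubular coordinates
$(s,x)$ along the arc put
\[
V_n=V+M\psi(s)\,x^2\chi(nx).
\]
Here $\chi\ge0$ is a cutoff equal to $1$ near $0$. The cutoff $\psi\ge0$
equals $1$ on $\rho_a[t_1,t_2]$ and is supported in
$\rho_a(t_1/2,2t_2)$. Make this change at every foot. Then $V_n\to V$ in
$C^1$. For large $n$ the well is still $D$, its width is at most $W$, and
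$K$ is still a barrier, since $V_n-V$ vanishes to first order on $K$.
Along the ray, $Q$ has increased by $2M\psi$. We fix $M$ so large that
$(t_1,t_2)$ contains a conjugate pair.

For fixed $n$, let $h$ be the orbit of $V_n$ that starts at
$\rho_a(\epsilon)$ perpendicularly to the ray. As $\epsilon\to0$ it
converges to $\rho_a$. By Lemma~\ref{lem:cross}, it meets
$\rho_a[t_1,t_2]$ at a time $t_+\in[t_1,t_2]$ and at a time
$t_-\in[-t_2,-t_1]$.

The orbit $h$ does not come to rest in between. Away from $t=0$ this
follows from the convergence. Near $t=0$ its acceleration is close to
$-\nabla V(a)$, while $\dot h(0)$ is nonzero and almost perpendicular to
that vector, so $\dot h$ cannot vanish.

Delete $\rho_a[0,\epsilon)$ from $K$ and add $h[t_-,t_+]$. The new end of
the ray lies on an open arc of $h$, and the two ends of $h$ lie on open
arcs of the ray. Doing this at every foot, with $\epsilon$ small enough,
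produces a barrier $K_n$ for $V_n$ that has no feet and lies within $1/n$
of $K$. By Step 1 it meets a simple brake orbit of $V_n$ of action at most
$W$. Lemma~\ref{lem:compact} gives a member of $\B$ that meets $K$.
\end{proof}

\section{Orbits that avoid the section}

\begin{proposition}\label{prop:limit}
In any well, let $\gamma$ be an orbit that is bounded and meets no member
of $\B$ for $t\ge0$. Then its limit set $\Lambda$ in phase space, as
$t\to+\infty$, is a union of bottlenecks belonging to $\B$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:barrier}, $\gamma[0,\infty)$ contains no barrier.
So $\gamma$ is not periodic, and it has at most one rest time. It is also
injective for large $t$. Otherwise we could find times
$s_1<t_1<s_2<t_2$, later than any rest time, with
$\gamma(s_i)=\gamma(t_i)$, and $\gamma[s_1,t_2]$ would be a barrier.

Let $\rho$ be an orbit in $\Lambda$. It crosses no member of $\B$
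transversally, since $\gamma$ would then do so at late times.

Moreover, $\rho$ has no conjugate pair inside a compact interval $I$ free
of rest times. If it had one, Lemma~\ref{lem:cross} would make $\gamma$
meet $\rho(I)$ at arbitrarily late times. As $\gamma$ is not periodic, the
late meetings are transversal. Still later passages of $\gamma$
approximate $\rho$ in $C^1$, so $\gamma$ would cross itself, contrary to
its injectivity.

Suppose that $\rho$ is not a brake orbit. It then has no late rest times,
and by Lemma~\ref{lem:slow} its speed is eventually bounded below. Its own
limit set, which lies in $\Lambda$, projects onto a barrier without feet.
Some member of $\B$ meets this barrier. It cannot do so transversally, so
it lies in that limit set. This is impossible, since it has points of
rest.

Thus $\rho$ is a brake orbit, and its trace is a barrier. A member of $\B$
meets it, again not transversally, and so equals it. If $\rho$ were
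focusing, $\gamma$ would meet it at late times by Lemma~\ref{lem:cross}.
\end{proof}

Propositions~\ref{prop:barrier} and~\ref{prop:limit} hold for every smooth
well. In particular, \emph{every compact well contains a simple brake
orbit of action at most $W$}, because its orbits are bounded. The
remaining hypotheses of Theorem~\ref{thm:section} serve only to reduce
$\B$ to a finite family. Under them, the set $Z\subset\partial D$ of
endpoints of members of $\B$ is compact by Lemma~\ref{lem:compact}.

\begin{lemma}\label{lem:isolated}
Under the hypotheses of Theorem~\ref{thm:section}, each endpoint of a
bottleneck in $\B$ is isolated in $Z$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of such endpoints that are not isolated, and let
$a\in Y$. By Lemma~\ref{lem:compact} there are $k\ge1$ and points
$(x_n,0)\to(0,0)$ of $S_a$, with $x_n\ne0$, that are fixed by $F^k$. The
multipliers are positive, so both equal $1$ and $\alpha=1$. This settles
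the second case of the theorem. Assume from now on that $V$ is analytic.

Then $F$ is analytic, so $F^k(x,0)=(x,0)$ for all small $x$. Near the
origin,
\[
F^k(z)-z=\sum_{j=0}^{k-1}\bigl(F^j(F(z))-F^j(z)\bigr)
=\Bigl(\sum_{j=0}^{k-1}DF(0)^j+o(1)\Bigr)\bigl(F(z)-z\bigr).
\]
The matrix sum has the double eigenvalue $k$, so $F(x,0)=(x,0)$. All rays
starting near $a$ are therefore periodic, with period close to $2\tau$.
Being even, they are at rest after half a period, and they are simple
because $s$ is monotone in between.

Action is constant along a smooth family of periodic orbits of fixed
energy, so these rays belong to $\B$. Their solutions $\xi_0$ arise from
variation within the family, and hence are even and periodic. They are
positive on a half-period by continuity from the ray $\rho_a$, and thus
positive everywhere. This proves that $Y$ is open in $\partial D$.

To see that $Y$ is closed, let $a_n\in Y$ tend to $a$. Then $a$ is a
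non-isolated point of $Z$. The half-periods $\tau_n$ tend to $\tau$, since
a multiple $k\ge2$ in Lemma~\ref{lem:compact} would contradict
Lemma~\ref{lem:slow} for $\rho_{a_n}$ at time $\tau$. Parametrize
$\partial D$ by arclength. The continuous function
\[
\Delta(a,t)=\det\bigl(\dot\rho_a(t),\partial_a\rho_a(t)\bigr)
\]
equals $v\xi_0$, up to a fixed sign, along each simple brake orbit. For
$a_n$ it changes sign exactly at the multiples of $\tau_n$. In the limit
we obtain $\xi_0\ge0$ for $\rho_a$. Zeros of $\xi_0$ are simple, so
$\xi_0>0$ and $a\in Y$.

If $Y$ is nonempty, it therefore contains a closed boundary curve $C$.
Writing $\tau_a$ for the half-period, consider the map
$C\times[0,1]\to D$ given by $(a,u)\mapsto\rho_a(u\tau_a)$. It is a local
homeomorphism. For $0<u<1$ this follows from $\Delta\neq0$. At $u=0$ and
$u=1$ it follows from the collar coordinates and from
$\xi_0(\tau_a)\ne0$. The domain is compact and $D$ is connected, so the
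map is a finite covering. Thus $D$ is a compact planar surface of Euler
characteristic $0$, that is, an annulus. This case was excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:section}]
Let $\beta\in\B$ be focusing. Its trace has an open neighbourhood
$O_\beta$ in $D$ such that every orbit visiting $O_\beta$ meets $\beta$
within a fixed time before or after the visit. Indeed, the states over the
trace form a compact set, and each has a neighbourhood with this property.
For the states of $\beta$ this is Lemma~\ref{lem:cross}, and for the
others it follows from transversality.

By Lemma~\ref{lem:compact}, the points of $Z$ close to an endpoint of
$\beta$ belong to brake orbits contained in $O_\beta$. Endpoints of
bottlenecks are isolated by Lemma~\ref{lem:isolated}. Since $Z$ is
compact, we can choose $\beta_1,\dots,\beta_m\in\B$ so that every member
of $\B$ is either a chosen bottleneck or lies in $O_{\beta_i}$ for a
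chosen focusing orbit $\beta_i$.

Let $\gamma$ be bounded for $t\ge0$, and suppose that it eventually avoids
all the $\beta_i$. It then eventually avoids the sets $O_{\beta_i}$, and
hence all of $\B$. By Proposition~\ref{prop:limit} its limit set consists
of members of $\B$. These cannot lie in any $O_{\beta_i}$, so they are
chosen bottlenecks. The limit set is connected and is therefore a single
one. Together with time reversal this proves (ii). Statement (i) follows,
because a periodic orbit cannot converge to a different one.
\end{proof}

Three examples show that the statement is sharp.
\begin{itemize}
\item For $V=|q|^2/2$ all brake orbits are diameters, of action exactly
$W=\pi E$. The bound cannot be lowered by any constant factor.
\item For $V=(|q|^2-1)^2$ and $0<E<1$ the well is an annulus. Its brake
orbits are the radial segments, which are pairwise disjoint. No finite set
of them meets all the others.
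\item For $V=(q_1^2-1)^2+\nu^2q_2^2/2$ and $E>1$ we have $W=\pi E/\nu$. A
brake orbit crossing the hyperbolic orbit $q_1=0$ has action at least
$\int_{-\sqrt2}^{\sqrt2}\sqrt{2-2(q_1^2-1)^2}\,dq_1$. For large $\nu$ no
member of $\B$ crosses that orbit, and its stable manifold realizes the
second alternative in (ii).
\end{itemize}

\section{Periodic orbits: a second simple brake orbit}

\begin{theorem}\label{thm:two}
Let $V$ be smooth and let $D$ be a well diffeomorphic to a closed disc.
Then $D$ contains at least two simple brake orbits. More precisely, either
$\B$ has at least two members, or it has exactly one member $\beta$ and
the following hold: every other orbit crosses $\beta$ infinitely often in
both time directions, and some simple brake orbit meets $\beta$ in exactly
one point.
\end{theorem}

The number two is optimal, as a harmonic oscillator with an irrational
frequency ratio shows.

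\begin{proof}
We know that $\B$ is nonempty, so assume $\B=\{\beta\}$. Then every
barrier meets $\beta$. The arc $\beta$ divides $D$ into two parts $D_\pm$.

\emph{Step 1: no orbit stays on one side.}
Suppose that an orbit $\gamma$ avoids $\beta$ for all $t\ge0$. By
Proposition~\ref{prop:limit}, $\beta$ is a bottleneck and $\gamma$
converges to it. After a reflection of the plane if necessary, it
converges from the side $x>0$.

For small $x>0$, let the ray $\rho$ with initial point $(x,0)\in S_a$
first reach $S_b$ at $(y,p')$, at time $t_1$. We claim that $p'\le0$.

Assume $p'>0$. The point $z=\rho(t_1)$ is interior and close to $b$. By
the collar coordinates, $z=\rho'(t_2)$ for a ray $\rho'$ starting near $b$
and a small $t_2>0$. Let $\sigma$ be the path that follows $\rho[0,t_1]$
and then follows $\rho'[0,t_2]$ backwards. The coordinate $s$ increases
strictly along $\sigma$, so $\sigma$ is a simple arc joining two boundary
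points. It lies in $x>0$: the first part does so because $\xi_0>0$, and
the second because distinct rays are disjoint in the collar. Hence $\beta$
lies on the right of $\sigma$. Let $G$ be the part of $D$ on its left, so
that $\overline G\cap\beta=\emptyset$.

The path $\sigma$ arrives at $z$ in the direction $+\partial_x$ and leaves
with $s$ increasing. It thus turns to the right, by an angle between $0$
and $\pi$. It follows that both $\rho$ and $\rho'$ enter $G$ when they are
continued past $z$. Continue each of them until it returns to $\sigma$ or
comes to rest. One of these events must occur, since by
Proposition~\ref{prop:limit} no orbit can remain in $\overline G$. The two
resulting arcs form a barrier in $\overline G$. It misses $\beta$, and
this contradiction proves the claim.

Because there are no conjugate pairs, the maps $S_b\to S_a$ and $F$ are
twist maps near the origin: the final coordinate $x$ has positive
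derivative with respect to the initial momentum. By time reversal, the
orbit from $(y,-p')\in S_b$ arrives at $(x,0)$. Since $p'\le-p'$, the
orbit from $(y,p')$ arrives at a coordinate at most $x$.

Let $\phi(x,x')$ be the initial momentum with which $F$ takes the
coordinate $x$ to $x'$. It is smooth and $\partial\phi/\partial x'>0$. We
have just shown that $\phi(x,x)\ge0$ for small $x>0$.

Let $x_j>0$ be the coordinates of the successive late crossings of $S_a$
by $\gamma$, so that $x_j\to0$. Put $d_j=x_{j+1}-x_j$. Time reversal gives
\[
\phi(x_j,x_{j+1})+\phi(x_j,x_{j-1})=0 .
\]
Expanding about $(x_j,x_j)$ and using $\phi(x_j,x_j)\ge0$, we obtain a
constant $C>0$ with $d_j-d_{j-1}\le C(d_j^2+d_{j-1}^2)$. For
$w_j=x_j-Cx_j^2$ and large $j$ this yields
\[
w_{j+1}-2w_j+w_{j-1}=(1-2Cx_j)(d_j-d_{j-1})-C(d_j^2+d_{j-1}^2)\le0 .
\]
A positive concave sequence cannot tend to $0$. So $\gamma$ does not
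exist.

\emph{Step 2: two involutions.}
This step is the classical symmetry argument for reversible maps; compare
\cite{FK}. Let $\Sigma$ be the open disc $P_t^2<U(s)$ over $\beta$. Start
from $(s,P_t)\in\Sigma$ into $D_\pm$. By Step 1 the orbit returns to
$\beta$, for the first time with coordinates $(s',P_t')$, say. Define
$\iota_\pm(s,P_t)=(s',-P_t')$.

By transversality and time reversal, $\iota_\pm$ are smooth involutions of
$\Sigma$ that change the sign of $ds\wedge dP_t$. An orientation-reversing
involution of an open disc is conjugate to a reflection \cite{CK}. The
fixed set $\Gamma_\pm$ is therefore a properly embedded line whose two
sides are exchanged, and so it bisects the area of $\Sigma$. At a fixed
point the excursion into $D_\pm$ is its own time reversal, so it comes to
rest halfway.

Let $\Gamma_-'$ be the image of $\Gamma_-$ under $P_t\mapsto-P_t$. It also
bisects the area. If $\Gamma_+$ and $\Gamma_-'$ were disjoint, one side of
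$\Gamma_+$ would lie in a side of $\Gamma_-'$ of strictly larger area. So
they have a common point. The orbit through it comes to rest in $D_+$ in
the future and in $D_-$ in the past, without meeting $\beta$ again in
between. It is a brake orbit that meets $\beta$ in exactly one point.

\emph{Step 3: simplicity.}
This orbit consists of two arcs of rays, one in $D_+$ and one in $D_-$,
each meeting $\beta$ only at its end. If one of them crossed itself, its
initial part up to that crossing would be a barrier disjoint from $\beta$.
Hence the orbit is simple.
\end{proof}

\section{Summary and conclusions}

In a planar well, every periodic orbit meets a simple brake orbit whose
action is at most the width $W$. For an analytic potential in a bounded
well other than an annulus, finitely many of these brake orbits suffice.
The discs over them form a PSS with canonical coordinates and no
tangencies. The only bounded orbits that eventually avoid it converge to
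one of its boundary orbits with $\alpha\ge1$. A disc-shaped well contains
at least two simple brake orbits.

For the symmetric \water\ model, Proposition~\ref{prop:water} and
Theorem~\ref{thm:section} give such a PSS at every regular energy $E<0$
other than $E_2$, below and above the escape energy. This assumes that the
accessible region avoids the H--H collision line and is not an annulus.
Both assumptions agree with the equipotentials computed in \cite{EC}. They
depend on the fitted three-body coefficients, and we have not proved them.

We have not determined which of the numerically known families serve as
the $\beta_i$ at a given energy. The action bound does confine the search
for them: by Lemma~\ref{lem:action}, it is enough to release the molecule
from rest on the zero-velocity curve and follow it for a time at most
$W/c_1+1$.

\end{document}
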